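# What Iterative Random Forests Can Learn: A Sharp Sample Size Threshold for Boolean Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Iterative Random Forests (iRF) refit a random forest several times, drawing candidate features in proportion to the impurity importances of the previous fit. Existing guarantees for interaction recovery replace this feedback loop by a hard threshold. We analyze the loop itself, with bootstrap samples, CART splits, finitely many trees, and one data set reused in every round.

For $p$ binary features and trees of bounded depth, we prove that iRF finds the relevant features of every sparse regression function from polynomially many samples. Interactions may overlap and may have no marginal effects, and signal features may be dependent. This includes functions for which an ordinary forest needs exponentially many samples to predict well.

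For independent signal features and $m_{\rm try}=p^{o(1)}$, we determine the whole trajectory of the weights up to factors $p^{o(1)}$. With $n=p^{\alpha+o(1)}$ samples, a bounded number of rounds separates all relevant features from the noise on the polynomial scale if and only if $\alpha>k-1$, where $k$ is the leap of the regression function. Finally, in the continuous Locally Spiky Sparse model, with fully grown trees and $m_{\rm try}=\lceil\sqrt p\rceil$, two rounds give every signal feature a weight bounded away from zero as soon as $\log p/n\to0$.

## 1 Introduction

In genomics, a fitted model is often valued for what it reveals about the features that act together. Iterative Random Forests (iRF) [3] were designed for this purpose. They grow a Random Forest (RF) [7], compute its mean decrease in impurity (MDI), and use these importances as feature sampling weights in the next forest. Experiments in [3] show that this reweighting exposes high-order interactions that a single forest misses. Two questions follow.

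- **Learnability:** which interactions can reweighting find?
- **Cost:** how many samples and rounds does it need?

Behr, Wang, Li and Yu [4] gave the first theory of interaction recovery from tree ensembles. They study LSSFind, which replaces reweighting by a hard threshold on impurity decreases. They assume independent features, disjoint interactions, and a number of candidates $m_{\rm try}$ proportional to $p$. They single out the reweighting as an obstacle to analyzing iRF, because the MDI of noise features is biased and the bias can propagate between rounds.

A second obstacle appears when interactions have no marginal effects. Tan, Klusowski and Balasubramanian [14] consider uniform binary features. They prove that CART and RF need a sample size exponential in $p$ to predict well whenever the target lacks the merged-staircase property. The product $x_1x_2$ is already such a target.

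**The model.** Our main results allow any regression function of a bounded number of binary features. This is the binary form of the Locally Spiky Sparse (LSS) model of [4], with no restriction on overlap. The quantity that governs iRF turns out to be the *leap*: the largest number of features that must be added at once to explain more variance.

**Our contributions.**

1. For every target of leap $k$, a bounded number of rounds ranks all relevant features above all noise features once $n\ge p^{k-1+\delta}(m_{\rm try}\log(np))^C$. This holds for dependent signal features and every $m_{\rm try}$ larger than their number. Refitting on the top-ranked features recovers the function and its interactions (Theorem 1).
2. For independent signal features, the random, data-dependent weights follow an explicit deterministic recursion (Theorem 2). It shows that the exponent $k-1$ is exact when $m_{\rm try}=p^{o(1)}$. It also identifies the features that are found below the threshold (Theorem 3).
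3. With continuous features and fully grown trees, each round multiplies the weight of a feature with a marginal effect by a factor of order $m_{\rm try}$, until that weight is of constant order (Theorem 4). This covers default settings in the model of [4].

**Existing theoretical works.** Consistency of RF is known under additivity [9, 13] or sufficient impurity decrease [8]. Its difficulty with pure interactions is documented in [6, 14]. Biau [5] showed that a simplified forest adapts to sparsity if its sampling probabilities concentrate on the relevant features. The MDI of a single forest is studied in [10, 12], and our bound for noise features is of the kind given in [10]. Vuk, Ihlo and Behr [15] extend LSSFind to individual predictions. To our knowledge, no earlier guarantee covers the reweighting in iRF.

The merged-staircase property and the leap are due to Abbe, Boix-Adserà and Misiakiewicz [1, 2], who relate them to gradient training of neural networks. The closest result to ours is by Zhu, Davis, Drusvyatskiy and Fazel [16]. They show that $p^{k-1+\delta}$ samples suffice for iteratively reweighted kernel machines, and they allow growing sparsity. Their algorithm draws fresh data in each round and adds a safeguard that keeps the weights away from zero. Liu and Zheng [11] analyze adaptive feature subsampling with data reuse, assuming that the weights stay close to a data-independent path. iRF has neither fresh data nor a safeguard. We prove that the bootstrap plays the role of the safeguard, and we derive the path.

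Sections 2 and 3 define the model and the algorithm. Section 4 states the main results, and Section 5 treats fully grown trees. Section 6 discusses limitations, and Section 7 contains the remaining proofs.

## 2 Sparse Boolean model and its leap

The data $\mathcal D$ consist of $n$ independent copies of $(X,Y)$, with $X\in\{-1,1\}^p$ and $f(X)=E[Y\mid X]$. The features are divided into a *signal block* $S$ of fixed size $s$ and a *noise block* $N=[p]\setminus S$. Below, $D$ is the depth limit of the trees.

- **C1 (Signal block).** The law of $(X_S,Y)$ does not depend on $n$ or $p$. Every value of $X_S$ has positive probability.
- **C2 (Bounded, noisy response).** $|Y|\le1$, $f$ is not constant, and $v(X):=\operatorname{Var}(Y\mid X)>0$ everywhere.
- **C3 (Noise block).** $X_N$ is independent of $(X_S,Y)$. For a constant $\kappa>0$, any $D$ or fewer noise features take each sign pattern with probability at least $\kappa$.
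- **C4 (High dimension).** $p\to\infty$ and $\log p/n\to0$.

Features within each block may be dependent. The signal block may also contain irrelevant features that are correlated with relevant ones. Every $f$ has a unique expansion in LSS form,

$$f(x)=\beta_0+\sum_{\emptyset\ne T\subset S}\beta_T\prod_{i\in T}\mathbf 1(x_i=-1),\tag{1}$$

and we call the sets with $\beta_T\ne0$ its *basic interactions*.

For $A\subset S$ let $V(A)=\operatorname{Var}(E[Y\mid X_A])$. The *relevant features* form the set $S_0=\{j\in S:V(S\setminus\{j\})<V(S)\}$. By C1, these are exactly the features on which $f$ depends. In particular, $V(A)=V(S)$ if and only if $A\supset S_0$.

**Definition 1 (Leap).** The leap of $f$ is

$$\operatorname{Leap}(f)=\max_{A\subset S:\,V(A)<V(S)}\ \min\{|R|:R\subset S,\ V(A\cup R)>V(A)\}.$$

Suppose now that the signal features are independent. Let $f_T$ be the coefficient of $f$ on the product of the standardized features in $T$. Call $T\neq\emptyset$ *active* if $f_T\ne0$. Then $V(A)=\sum_{\emptyset\neq T\subset A}f_T^2$.

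**Definition 2 (Reachable features).** Start from the empty set. Repeatedly add an active set that has between $1$ and $k$ features outside the current set. The final set is denoted by $A_k$.

Thus $A_k$ is the smallest set $A$ that contains every active $T$ with $|T\setminus A|\le k$. It follows that $A_k=S_0$ if and only if $k\ge\operatorname{Leap}(f)$. So Definition 1 agrees with the leap of [2] in this case, and leap one is the merged-staircase property.

## 3 Iterative Random Forests

### 3.1 Review of iRF

A *cell* of order $r$ is a subset of the cube obtained by fixing $r$ coordinates. Each tree is grown on its own bootstrap sample of size $n$, with empirical measure $P^*$. Splitting a cell $B$ on feature $i$ gives children $B^\pm$ with bootstrap response means $\bar Y_{B^\pm}$. The weighted impurity decrease, or *gain*, is

$$G(B,i)=\frac{P^*(B^+)P^*(B^-)}{P^*(B)}\big(\bar Y_{B^+}-\bar Y_{B^-}\big)^2 .$$

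It is zero if a child is empty. The gains of all splits in a tree sum to at most the bootstrap variance of $Y$, hence to at most $1$.

Let $w$ be a probability vector on $[p]$ and write $m=m_{\rm try}$. Every node draws a *candidate set* $K$ of $m$ features, successively and without replacement, with probabilities proportional to $w$. If fewer than $m$ features have positive weight, all of them are taken. The node is split on a candidate of largest gain, with ties broken arbitrarily. It is a leaf if it has depth $D$ or if all its candidates have zero gain.

> **Algorithm 1: iRF reweighting.** Set $w^0=(1/p,\dots,1/p)$. For $t=0,1,\dots$:
>
> 1. Grow $M$ independent trees on $\mathcal D$ with weights $w^t$.
> 2. Let $I_j$ be the total gain of the splits on feature $j$, averaged over the trees.
> 3. Set $w^{t+1}_j=I_j/\sum_iI_i$. If the sum is zero, keep $w^t$.

Outside Section 5 we assume the following.

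- **A1 (Bounded depth).** $D$ is fixed and $D\ge s+1$.
- **A2 (Enough candidates).** $s+1\le m\le p$.

### 3.2 Odds against the noise

We measure each weight against the total weight of the noise block.

**Definition 3 (Odds).** The odds of feature $j$ are $u_j=w_j/\sum_{l\in N}w_l$. We write $\bar u_j=\min(u_j,1)$ and $\bar u_T=\prod_{i\in T}\bar u_i$.

Initially all odds are about $1/p$. A feature with odds above $1$ outweighs all noise features together. Throughout, $\ell=\log(np)$ and $\lambda=m\ell$.

## 4 Main results

**Illustrative example.** Let $X$ be uniform, $Y\in\{-1,1\}$, and $f=(x_1x_2+x_1x_2x_3x_4)/4$. No feature has a marginal effect, and the leap is $2$. Take $n=p^{3/2}$ and $m$ of order $\log p$. Up to logarithmic factors, the first round works as follows.

- All noise features together collect importance $1/n$.
- A tree splits on features $1$ and $2$ in succession with probability $p^{-2}$. It then collects a gain of constant order.

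The odds of features $1$ and $2$ therefore rise from $p^{-1}$ to $np^{-2}=p^{-1/2}$. Theorem 2 gives the limit of $\log u^t_j/\log p$ in every round:

| Round $t$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| Features 1, 2 | $-1$ | $-1/2$ | $1/2$ | $3/2$ | $3/2$ | $3/2$ |
| Features 3, 4 | $-1$ | $-1$ | $-1$ | $-1/2$ | $1/2$ | $3/2$ |

Features $3$ and $4$ wait at the noise level until the first pair has been found. A single round lifts their exponent above $-1$ only if $n$ grows faster than $p^3$.

Our first theorem shows that every sparse target is eventually found.

**Theorem 1 (Recovery).** *Assume C1–C4 and A1–A2, and let $k=\operatorname{Leap}(f)$. Fix $\delta\in(0,1]$ and $t\ge s\lceil1/\delta\rceil+1$. There is a constant $C$ such that, if*

$$n\ge p^{k-1+\delta}\lambda^C\qquad\text{and}\qquad M\ge np\lambda^C,$$

*then the following hold with probability tending to one.*

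- *(Features) Every $j\in S_0$ has $u^t_j\ge p^\delta$. Hence the set $\hat S$ of the $D$ features of largest weight contains $S_0$.*
- *(Function) Let $\hat f$ average the responses within each cell fixing $\hat S$. Then $\|\hat f-f\|_\infty\le C\sqrt{\ell/n}$.*
- *(Interactions) Expand $\hat f$ as in (1). The nonempty sets whose coefficients exceed $(\ell/n)^{1/4}$ in absolute value are exactly the basic interactions of $f$.*

Since $m\le p$, polynomial sample size and running time suffice for every $m$. If $m=p^{o(1)}$, the required sample size is $p^{k-1+\delta+o(1)}$. This case includes Breiman's choice $m=\lfloor\log_2p+1\rfloor$ [7].

For independent signal features we can follow the weights from both sides. Put $U^0_j=1/p$ for $j\in S$, and define

$$U_j^{t+1}=\max\Big\{\min(U^t_j,1),\ \ n\max_{T\text{ active},\,T\ni j}\ \prod_{i\in T}\min(U^t_i,1)\Big\},\tag{2}$$

where an empty maximum is zero.

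**Theorem 2 (Trajectory of the weights).** *Assume C1–C4, A1–A2, and independent signal features. For each fixed $t$ there is a constant $C$ such that, if $M\ge np\lambda^C$, then with probability tending to one*

$$\lambda^{-C}U^t_j\le u^t_j\le\lambda^CU^t_j\quad\text{for all }j\in S,\qquad\qquad\max_{l\in N}u^t_l\le\lambda^C/p .$$

**Proof sketch.** In trees of bounded depth, the noise block collects importance of order $1/n$, up to powers of $\lambda$. A split with positive population gain requires all features of some active set to be offered along one path. This gives the upper bounds.

For the lower bounds, a feature with no marginal effect must win its node on sampling noise alone. We tilt the bootstrap distribution so that it plants weak marginal effects in an order of our choosing. The tilt costs only a power of $\lambda$ in probability. The same argument gives the first term in (2), which keeps an undiscovered feature alive. All estimates are uniform over the weights, so reusing the data causes no difficulty. Details are in Section 7.

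In the next theorem, $u=p^{e+o(1)}$ means that $\log u/\log p\to e$ in probability.

**Theorem 3 (Sharp threshold).** *In the setting of Theorem 2, let $n=p^{\alpha+o(1)}$ with $\alpha>0$, $m=p^{o(1)}$ and $M\ge np^2$. Put $k=\lceil\alpha\rceil$ and $\delta=\alpha-k+1$.*

- *(Unreachable features) For every fixed $t$, each $j\in S\setminus A_k$ has $u^t_j=p^{-1+o(1)}$. Also $\max_{l\in N}u_l^t=p^{-1+o(1)}$.*
- *(Reachable features) For every fixed $t\ge s\lceil1/\delta\rceil+1$, each $j\in A_k$ has $u^t_j=p^{\alpha+o(1)}$ and $w^t_j=p^{-o(1)}$.*

*For the latter $t$, with probability tending to one, $\{j:w^t_j\ge p^{-1/2}\}=A_k$. This set equals $S_0$ if and only if $\alpha>\operatorname{Leap}(f)-1$.*

**Proof.** Here $\lambda=p^{o(1)}$. Theorem 2 gives $u^t_j=p^{e^t_j+o(1)}$, where $e_j^0=-1$ and, with $\bar e=\min(e,0)$,

$$e_j^{t+1}=\max\Big\{\bar e^t_j,\ \alpha+\max_{T\text{ active},\,T\ni j}\sum_{i\in T}\bar e^t_i\Big\}.\tag{3}$$

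Each $e^t_j$ lies in $[-1,\alpha]$, and $\bar e^t_j$ is nondecreasing in $t$.

If $j\notin A_k$, every active $T\ni j$ has at least $k+1$ features outside $A_k$. Since $\alpha-(k+1)\le-1$, induction on $t$ shows that all exponents outside $A_k$ stay at $-1$. The largest noise odds are at least $1/p$ because the noise odds sum to one.

Next suppose that $\bar e=0$ on a set $A$, and let $T$ be active with $1\le|T\setminus A|\le k$. Let $y\ge-1$ be the minimum of $\bar e$ on $T\setminus A$. One round later this minimum is at least $\min(0,\alpha+ky)\ge\min(0,y+\delta)$. After $\lceil1/\delta\rceil$ rounds, $\bar e=0$ on $A\cup T$.

The set $A_k$ is built by at most $s$ such additions. Each of its members lies in an active subset of $A_k$, so one further round gives $e_j=\alpha$ on $A_k$. The claims about weights follow from $w_j=u_j/(1+\sum_{i\in S}u_i)$. ∎

**Remark 1 (What iteration adds).** Let $d_j$ be the size of the smallest active set containing $j$. By (3), $e^1_j=\max(-1,\alpha-d_j)$. So the MDI of a single forest has threshold $\alpha>\max_jd_j-1$, and iteration lowers it to $\alpha>\operatorname{Leap}(f)-1$. For $f\propto x_1+x_1x_2+\dots+x_1\cdots x_s$ with uniform features, the threshold drops from $s-1$ to $0$.

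**Remark 2 (No tuning to the signal).** The recursion depends on $f$ only through its active sets. Algorithm 1 uses no impurity threshold, and its only knowledge of the model is the bound on $s$ implicit in A1 and A2.

## 5 Fully grown trees under the continuous LSS model

Now let $X$ be uniform on $[0,1]^p$ and $|Y|\le1$, with an arbitrary regression function. A node maximizes the gain over its candidates and over all thresholds. There is no depth limit. A node is a leaf when its responses are constant or when it has at most $n_0$ bootstrap points, for a fixed $n_0$.

Let $\psi_{j,\gamma}=(\mathbf 1(X_j\le\gamma)-\gamma)/\sqrt{\gamma(1-\gamma)}$. Call feature $j$ *$\delta$-visible* if $(E[Y\psi_{j,\gamma}])^2\ge\delta$ for some $\gamma\in(0,1)$. In the LSS model of [4], interactions are disjoint, coefficients exceed $C_\beta$ in absolute value, and thresholds lie in $(C_\gamma,1-C_\gamma)$. Every signal feature is then $\delta$-visible with $\delta=C_\beta^2C_\gamma^{2s-1}/2$.

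**Theorem 4 (Amplification).** *Fix $\delta\in(0,1]$. Assume C4, $96/\delta\le m\le p$, and $M\ge(p/m)\log^2p$. With probability tending to one, every $\delta$-visible feature satisfies*

$$w^t_j\ge\min\Big\{\frac{\delta}{48},\ \frac1p\Big(\frac{\delta m}{48}\Big)^t\Big\}\qquad\text{for all }0\le t\le p .$$

For $m=\lceil\sqrt p\rceil$, two rounds give weights of at least $(\delta/48)^2$. In the next forest, a given node is offered all signal features with probability tending to one.

By contrast, an unweighted tree has fewer than $n$ internal nodes. It is offered any signal feature at all with probability at most $nsm/p$, which vanishes when $n=o(\sqrt p)$. Reweighting thus supplies the access to signal features that [4] obtains by assuming $m$ proportional to $p$.

## 6 Discussion

With trees of bounded depth, iRF behaves like forward selection that can add $\lceil\alpha\rceil$ features at a time from $p^\alpha$ samples. The importance that noise features receive has two effects. It sets the level $1/n$ that a new interaction must compete with. It also keeps relevant features in the pool until they can be found.

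The results have several limits.

- Theorems 1–3 concern binary features, bounded sparsity and depth, and a fixed number of rounds. Theorem 4 allows fully grown trees but only covers features with marginal effects.
- The exponent is shown to be exact only for independent signal features and $m=p^{o(1)}$. For $m=\sqrt p$ or $p/3$ we prove a polynomial upper bound, and the exact exponent is open.
- The negative part of Theorem 3 is a statement about iRF weights on the polynomial scale. It does not exclude differences of order $p^{o(1)}$ between weights.
- We recover $f$ by refitting on the selected features. We make no claim about the last forest as a predictor, or about the random intersection tree stage of [3].

## 7 Proofs of Theorems 1, 2 and 4

In Sections 7.1–7.4 we assume C1–C4 and A1–A2. The constants $c,C>0$ may change from line to line. In Sections 7.1–7.3 they depend only on the law of $(X_S,Y)$, on $\kappa$ and on $D$. All statements are for large $p$. We write $P\varphi$, $P_n\varphi$ and $P^*\varphi$ for population, sample and bootstrap means.

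A *signal cell* fixes only features in $S$. There are $3^s$ of them. By C1 and C3, every cell that fixes at most $D$ noise features has probability at least $c$.

Let $\mu_B=E[Y\mid B]$ and $\xi_B=(Y-\mu_B)\mathbf 1_B$. For a feature $i$ not fixed by $B$, put $\pi=P(B^+\mid B)$ and

$$b_i(B;\psi)=\frac{\operatorname{Cov}(\psi(X),X_i\mid B)}{\operatorname{sd}(X_i\mid B)}=\sqrt{\pi(1-\pi)}\,\big(E[\psi\mid B^+]-E[\psi\mid B^-]\big).$$

Write $b_i(B)=b_i(B;f)$, and set $b_i(B)=0$ if $B$ fixes $i$. By C3, $b_l(B)=0$ for $l\in N$. For $j\in S$, the value $b_j(B)$ does not depend on the noise coordinates that $B$ fixes. Define

$$\mathcal T_j=\{T\subset S:\ j\in T,\ V(T)>V(T\setminus\{j\})\}.$$

We have $V(T)-V(T\setminus\{j\})=\sum_BP(B)b_j(B)^2$, summed over the cells fixing exactly $T\setminus\{j\}$. So $T\in\mathcal T_j$ if and only if $b_j(B)\ne0$ for one of these cells.

### 7.1 Typical data and candidate sets

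Fix a deterministic $\Lambda\ge2$ with $\log\Lambda=O(\ell)$, and put

$$L=m\Lambda\ell,\qquad\tau^2=8\log L .$$

Then $\tau\to\infty$ and $\tau^2=o(n)$. Call a weight vector *$\Lambda$-regular* if the noise block has positive weight and

$$\max_{l\in N}u_l\le\Lambda/p,\qquad\min_{j\in S}u_j\ge1/(\Lambda p).$$

The *heavy* features are $H=\{j\in S:\bar u_j\ge L^{-2}\}$. The other signal features are *light*.

A cell $B$ is *quiet* if $|P_n\xi_B|\le\tau/\sqrt n$. A noise feature $l$ is *lucky* if some cell fixing only features in $S\cup\{l\}$ is not quiet.

**Lemma 1.** *With probability tending to one, the data satisfy:*

- *(D1) $|P_n\varphi-P\varphi|\le C\sqrt{\ell/n}$ for all cells $B$ of order at most $D$, all $i\in[p]$, and $\varphi\in\{\mathbf 1_B,\ \xi_B,\ \xi_BX_i(Y-f)/v\}$.*
- *(D2) All signal cells are quiet, and at most $pL^{-3}$ noise features are lucky.*

**Proof.** (D1) follows from Hoeffding's inequality and a union bound over $O(p^{D+1})$ uniformly bounded functions.

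The variable $\xi_B$ is centered and takes values in an interval of length $2$. So a given cell fails to be quiet with probability at most $2e^{-\tau^2/2}=2L^{-4}$. The expected number of lucky features is at most $2\cdot3^{s+1}pL^{-4}$. A union bound over signal cells and Markov's inequality give (D2). ∎

We use the standard description of weighted sampling by exponential clocks. Give feature $i$ an independent exponential clock of rate $u_i$. Then $K$ consists of the first $m$ features whose clocks ring.

**Lemma 2.** *Assume (D2), and let $w$ be $\Lambda$-regular.*

*(a) $P(j\in K)\le L^2\bar u_j$ for $j\in S$, and $P(l\in K)\le2m\Lambda/p$ for $l\in N$.*

*(b) Let $H\subset F\subset S$. With probability at least $c\,\bar u_F$, we have $K\cap S=F$, $K\cap N\ne\emptyset$, and $K$ contains no lucky feature.*

**Proof.** Let $r_a$ be the time of the $a$-th ring in the noise block. The noise rates sum to one. Let $\mathcal E$ be the event that $r_1\in[1,2]$ and that all clocks in $F$ ring before time $1$. Then $P(\mathcal E)\ge c\,\bar u_F$. On $\mathcal E$, the set $K$ contains $F$ and the first noise feature to ring, because $m\ge s+1$.

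First suppose that $m\Lambda>p/2$. Then $\bar u_j\ge1/(\Lambda p)\ge L^{-2}$ for all $j\in S$. So (a) is trivial and $H=F=S$. Also $pL^{-3}<1$, so no feature is lucky. This proves (b).

Now suppose that $m\Lambda\le p/2$. Removing any $m$ noise features leaves a total noise rate of at least $1/2$. Hence, for any feature $i$, the $m$-th ring among the noise features other than $i$ has expected time at most $2m$. The clock of $i$ rings before that time with probability at most $2mu_i$. This proves (a). It also shows that a given $l\in N$ is among the first $m$ noise features with probability at most $2m\Lambda/p$.

By memorylessness, the order of the noise clocks and the increment $r_m-r_1$ are independent of $\mathcal E$. Conditionally on $\mathcal E$, a lucky feature therefore enters $K$ with probability at most $2m\Lambda L^{-3}=o(1)$.

A feature $j\in S\setminus F$ is light, and it enters $K$ only if it rings before $r_m$. Conditionally on $\mathcal E$, this has probability at most $u_j(2+2m)\le4mL^{-2}=o(1)$. This proves (b). ∎

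### 7.2 The bootstrap can break ties in any prescribed order

The next lemma applies the classical change of measure from large deviation lower bounds to the bootstrap.

**Lemma 3.** *Assume (D1) and (D2). Let $R$ be a set of at most $(s+1)m$ noise features, none of them lucky. Let $i_1,\dots,i_r$, with $r\le s+1$, be a list of distinct features in $S\cup R$.*

*With probability at least $L^{-C}$ over the bootstrap sample, the following holds for every signal cell $B$ that leaves some listed feature unfixed. If $i^*$ is the first such feature, then*

1. *$G(B,i^*)\ge1/n$;*
2. *$G(B,i)\ge c$ for every $i\in S$ with $b_i(B)\ne0$;*
3. *$G(B,i)<G(B,i^*)$ for every $i\in(S\cup R)\setminus\{i^*\}$ with $b_i(B)=0$.*

**Proof.** *Step 1: a function with the desired ranking.* In a signal cell, any two unfixed features take each sign pattern with conditional probability at least $c$. So there is a constant $\sigma_0\in(0,1)$ such that all conditional standard deviations of unfixed features are at least $\sigma_0$, and all their conditional correlations are at most $1-\sigma_0$ in absolute value. Put

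$$\rho=\sigma_0^2/8,\qquad g(x)=\sum_{a=1}^r\rho^ax_{i_a},\qquad\eta=4\rho^{s+2}.$$

Let $i^*=i_a$ and $\sigma=\operatorname{sd}(X_{i^*}\mid B)$. The terms of $g$ before the $a$-th are constant on $B$. The later terms contribute at most $2\rho^{a+1}$ to any $|b_i(B;g)|$. For unfixed $i\ne i^*$ we obtain

$$|b_{i^*}(B;g)|\ge\rho^a(\sigma-2\rho),\qquad|b_i(B;g)|\le\rho^a\big((1-\sigma_0)\sigma+2\rho\big).$$

Since $\sigma_0\sigma-4\rho\ge4\rho$, it follows that

$$|b_{i^*}(B;g)|\ge\eta,\qquad|b_{i^*}(B;g)|\ge|b_i(B;g)|+\eta .\tag{4}$$

*Step 2: a tilted bootstrap.* Let $h=g(X)(Y-f(X))/v(X)$, which is bounded by a constant. Let $\theta=\Gamma\tau/\sqrt n$, where the constant $\Gamma\ge1$ is chosen below. Since $\theta\to0$, we can define a probability measure $Q$ on the observations by

$$\frac{dQ}{dP_n}=\frac{1+\theta h}{1+\theta P_nh}.$$

Draw the $n$ bootstrap points from $Q$ instead of $P_n$.

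Let $\mathcal B$ consist of the signal cells and their children under splits on features in $R$. All these cells are quiet, and $|\mathcal B|=O(L)$. By Hoeffding's inequality, with probability at least $1/2$,

$$|P^*\varphi-Q\varphi|\le\tau/\sqrt n\qquad\text{for all }B\in\mathcal B\text{ and }\varphi\in\{\mathbf 1_B,\xi_B\}.\tag{5}$$

Conditioning on $X$ gives $P(\xi_Bh)=E[g\mathbf 1_B]$. By (D1), $P_n(\xi_Bh)=E[g\mathbf 1_B]+o(1)$. Quietness and (5) now imply, uniformly over $\mathcal B$,

$$P^*(B)=P(B)+o(1),\qquad\big|P^*\xi_B-\theta E[g\mathbf 1_B]\big|\le3\theta/\Gamma+o(\theta).$$

Therefore $|\bar Y_B-\mu_B-\theta E[g\mid B]|\le C\theta/\Gamma+o(\theta)$, with $C$ independent of $\Gamma$. Choose $\Gamma$ large enough. For a signal cell $B$ and an unfixed $i\in S\cup R$ with $b_i(B)=0$, we get

$$\Big|\sqrt{G(B,i)/P^*(B)}-\theta\,|b_i(B;g)|\Big|\le\theta\eta/3 .\tag{6}$$

If $b_i(B)\ne0$, then $G(B,i)=P(B)b_i(B)^2+o(1)\ge c$, because there are finitely many signal cells. This is claim 2.

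Features fixed by $B$ have zero gain. If $b_{i^*}(B)\ne0$, claims 1 and 3 follow from claim 2 and (6), since $\theta\to0$. If $b_{i^*}(B)=0$, they follow from (4), (6) and $n\theta^2\to\infty$.

*Step 3: the cost of the tilt.* Under $P_n$, the density $dQ/dP_n$ has second moment at most $1+C\theta^2$. For $n$ draws, the second moment is at most $e^{Cn\theta^2}=L^{8C\Gamma^2}$. By the Cauchy–Schwarz inequality, the event (5) has probability at least $\frac14L^{-8C\Gamma^2}$ under the ordinary bootstrap. The three claims are deterministic consequences of (5). ∎

### 7.3 One round of reweighting

**Proposition 4.** *There is a constant $C_1\ge1$ with the following property. Assume (D1) and (D2), let $w$ be $\Lambda$-regular, and let $M\ge npL^{C_1}$. Let $u'$ be the odds after one round. With conditional probability $1-o(1)$, uniformly in the data and in $w$, the noise block keeps positive weight, $\max_{l\in N}u'_l\le L^{C_1}/p$, and for all $j\in S$*

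$$L^{-C_1}\max\Big\{\bar u_j,\ n\max_{T\in\mathcal T_j,\,T\supset H}\bar u_T\Big\}\le u'_j\le L^{C_1}\max\Big\{\bar u_j,\ n\max_{T\in\mathcal T_j}\bar u_T\Big\}.\tag{7}$$

**Proof.** Let $J_i\in[0,1]$ be the total gain of feature $i$ in one tree, and let $J_N=\sum_{l\in N}J_l$. Expectations are conditional on the data and on $w$.

Attach independent candidate sets to all $2^D-1$ possible internal positions of the tree. For a fixed point $z$, let $K_1,K_2,\dots$ be the candidate sets along the path of $z$, extended by independent draws if the path ends. These sets are i.i.d. and independent of the bootstrap sample.

*Lower bound for a signal feature.* Fix $j\in S$, a set $T$ with $H\cup\{j\}\subset T\subset S$, and a point $z$. List $T$ as $i_1,\dots,i_r$ in this order:

- first the $r_0$ features of $H\setminus\{j\}$;
- then the light features of $T\setminus\{j\}$;
- finally $i_r=j$.

Consider the event that, for each $a\le r$, we have $K_a\cap S=H\cup\{i_a\}$ and $K_a$ has no lucky feature. Each light feature of $T$ is required once, and $\bar u_H\ge L^{-2s}$. By Lemma 2(b), this event has probability at least $L^{-C}\bar u_T$.

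Given these candidate sets, apply Lemma 3 to the list, with $R$ the set of their noise members. Its conclusion holds with probability at least $L^{-C}$. We now follow the path of $z$.

Suppose that the first $a-1$ splits used features of $(H\cup\{i_1,\dots,i_{a-1}\})\setminus\{j\}$. These features are distinct, since a repeated split has zero gain. Let $B$ be the current cell. The first unfixed listed feature $i^*$ belongs to $K_a$, for the following reasons.

- If $a\le r_0$, some feature of $H\setminus\{j\}$ is unfixed, so $i^*\in H$.
- If $a>r_0$, the fixed features are exactly $i_1,\dots,i_{a-1}$, so $i^*=i_a$.

By Lemma 3, the node is split either on $i^*$ or on a feature $i\in H\cup\{i_a\}$ with $b_i(B)\ne0$. If $a<r$ and the split is on $j$, then $j\neq i^*$, so $b_j(B)\neq0$ and the gain is at least $c$. If $a<r$ and the split is not on $j$, the induction continues.

If the path reaches $a=r$, the cell $B$ fixes $T\setminus\{j\}$ at the values of $z$, and it is split on $j$. The gain is at least $1/n$, and it is at least $c$ if $b_j(B)\ne0$. When $T\in\mathcal T_j$, we choose $z$ so that $b_j(B)\ne0$.

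Applying this with $T=H\cup\{j\}$, and with every $T\in\mathcal T_j$ that contains $H$, gives

$$EJ_j\ge L^{-C}\max\Big\{\bar u_j/n,\ \max_{T\in\mathcal T_j,\,T\supset H}\bar u_T\Big\}.\tag{8}$$

*Lower bound for the noise block.* Require that $K_1,\dots,K_{|H|+1}$ each satisfy the event of Lemma 2(b) with $F=H$. This has probability at least $L^{-C}$. Apply Lemma 3 to the list consisting of $H$, followed by one noise member $l$ of $K_{|H|+1}$.

The first $|H|$ splits use the features of $H$. The next node has depth $|H|\le s<D$, and it is split on $l$ with gain at least $1/n$. Hence

$$EJ_N\ge L^{-C}/n .\tag{9}$$

*Upper bounds.* By (D1), Hoeffding's inequality and a union bound, the following holds with bootstrap probability at least $1-(np)^{-1}$. Every cell $B$ of order at most $D$ has $P^*(B)\ge c$ and $|\bar Y_B-\mu_B|\le C\sqrt{\ell/n}$. On this event, every split with $b_i(B)=0$ has gain at most $C\ell/n$.

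The expected number of splits on $i$ is at most $2^DP(i\in K)$. So the splits on $i$ with $b_i(B)=0$ contribute at most

$$C(\ell/n)P(i\in K)+(np)^{-1}$$

to $EJ_i$. For noise features there are no other splits, and Lemma 2(a) gives

$$EJ_l\le L^C/(np)\quad(l\in N),\qquad EJ_N\le L^C/n .\tag{10}$$

Suppose that $j\in S$ is split in a cell with $b_j(B)\ne0$. Let $T$ consist of $j$ and the signal features fixed by $B$. Then $T\in\mathcal T_j$, and the features of $T$ are candidates at distinct positions of the tree. For a given $T$, this has probability at most

$$2^{D|T|}\prod_{i\in T}P(i\in K)\le L^C\bar u_T .$$

Since $J_j\le1$ and $(np)^{-1}\le\Lambda\bar u_j/n$, we conclude that

$$EJ_j\le L^C\max\Big\{\bar u_j/n,\ \max_{T\in\mathcal T_j}\bar u_T\Big\}.\tag{11}$$

*Averaging over trees.* The right sides of (8)–(11) are all at least $L^{-C}/(np)$. For $C_1$ large, $M$ times each of them is at least $6\ell$. The trees are conditionally independent, so the multiplicative Chernoff bounds apply. They show that the forest averages $I_j$, $I_l$ and $\sum_{l\in N}I_l$ satisfy all of (8)–(11) up to a factor $2$, with probability $1-o(1)$. Finally, $u'_i=I_i/\sum_{l\in N}I_l$. ∎

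### 7.4 Combining results

In this subsection constants may also depend on the number of rounds $t$. Put

$$\Lambda_0=2,\qquad L_r=m\ell\Lambda_r,\qquad\Lambda_{r+1}=L_r^{C_1+1}.$$

For $r\le t$ we have $L_r\le\lambda^C$. By Lemma 1, (D1) and (D2) hold for all of $\Lambda_0,\dots,\Lambda_t$ with probability tending to one.

The uniform weights are $\Lambda_0$-regular. The conclusion of Proposition 4 turns $\Lambda_r$-regular weights into $\Lambda_{r+1}$-regular weights. The proposition is uniform in $w$, and each round uses new bootstrap samples and candidate sets. We may therefore apply it conditionally on the data and on all earlier rounds.

Thus, with probability tending to one, $w^r$ is $\Lambda_r$-regular for all $r\le t$, and (7) holds in each of the first $t$ rounds. We work on this event.

**Proof of Theorem 2.** The bound for noise features follows from regularity. For independent signal features, $T\in\mathcal T_j$ if and only if $T$ contains an active set that contains $j$. In that case $T\cup H\in\mathcal T_j$ as well, and $\bar u_{T\cup H}\ge L^{-2s}\bar u_T$.

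Both sides of (7) therefore agree, up to a power of $\lambda$, with the right side of (2) evaluated at $u^r$. Changing each argument of (2) by a factor of at most $\lambda^C$ changes its value by a factor of at most $\lambda^{sC}$. Induction on $r$ completes the proof. ∎

**Proof of Theorem 1.** Let $H_r$ be the heavy set in round $r$, defined with $L_r$. By (7),

$$\bar u^{r+1}_j\ge L_r^{-C_1}\bar u^r_j .\tag{12}$$

Since $L_{r+1}\ge L_r^{C_1+1}$, this implies $H_r\subset H_{r+1}$. The total loss allowed by (12) is $\Pi=\prod_{r<t}L_r^{C_1}$, which is bounded by a fixed power of $\lambda$.

Suppose that $r<t$ and $V(H_r)<V(S)$. By Definition 1, there is an inclusion-minimal set $R$ with $|R|\le k$ and $V(H_r\cup R)>V(H_r)$. It is disjoint from $H_r$. Pick $j\in R$ and put $T=H_r\cup R$. Minimality gives $V(T\setminus\{j\})=V(H_r)$, so $T\in\mathcal T_j$. By (7) and regularity,

$$u^{r+1}_j\ge nL_r^{-C_1-2s}(\Lambda_rp)^{-(k-1)}\,\bar u^r_j\ge p^\delta\,\Pi\,\bar u^r_j,$$

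provided the constant in the sample size condition is large enough. We say that the light feature $j$ is *boosted* in round $r$.

The odds of $j$ start above $1/p$, and all other rounds together reduce $\bar u_j$ by a factor of at most $\Pi$. So the odds reach $1$ no later than the $\lceil1/\delta\rceil$-th boost. From then on $j$ is heavy and is not boosted again.

There are therefore at most $s\lceil1/\delta\rceil$ rounds with $V(H_r)<V(S)$. As the heavy sets increase, $V(H_{t-1})=V(S)$. Hence $H_{t-1}\supset S_0$, and $H_{t-1}\in\mathcal T_j$ for every $j\in S_0$. A final application of (7) gives

$$u^t_j\ge nL_{t-1}^{-C_1-2s}\ge p^\delta\qquad(j\in S_0).$$

Each relevant feature now outranks every noise feature. Since $D>s$, we have $\hat S\supset S_0$. The function $f$ is constant on each cell fixing $\hat S$, so (D1) gives $\|\hat f-f\|_\infty\le C\sqrt{\ell/n}$.

Each coefficient of $\hat f-f$ in the expansion (1) is a signed sum of at most $2^D$ of its values. The nonzero coefficients of $f$ are fixed. The threshold $(\ell/n)^{1/4}$ therefore identifies them for large $p$. ∎

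### 7.5 Proof of Theorem 4

Put $D_0=\lceil4/\delta\rceil$. Consider the boxes defined by at most $D_0+1$ one-sided constraints on coordinates. They cut out at most $(Cnp)^{D_0+1}$ subsets of $n$ points.

By C4 and the Vapnik–Chervonenkis inequality, the sample means of $\mathbf 1_B$ and $Y\mathbf 1_B$ converge in probability to their expectations, uniformly over these boxes. Given such data, Hoeffding's inequality and a union bound give the same uniform approximation for $P^*$, with probability at least $1/2$. Call such a bootstrap sample *good*, and condition on one.

Let $j$ be $\delta$-visible with threshold $\gamma$. Let $G_j(B)$ be the best gain of $j$ in a node $B$. A gain can be written as

$$\frac{y_+^2}{a_+}+\frac{y_-^2}{a_-}-\frac{(y_++y_-)^2}{a_++a_-},\qquad a_\pm=P^*(B^\pm),\quad y_\pm=P^*(Y\mathbf 1_{B^\pm}),$$

with $0/0=0$. This expression is Lipschitz on $\{|y_\pm|\le a_\pm\}$. If $B$ does not constrain feature $j$, its population version at threshold $\gamma$ is $(E[Y\psi_{j,\gamma}\mathbf 1_B])^2/P(B)$.

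Take any partition of the cube into at most $2^{D_0}$ such boxes, each with at most $D_0$ constraints. The Cauchy–Schwarz inequality gives, uniformly over these partitions,

$$\sum_BG_j(B)\ge(E[Y\psi_{j,\gamma}])^2-o(1)\ge\delta-o(1).\tag{13}$$

Let $J$ be the total gain of $j$ in the tree. Call a node *open* if none of its proper ancestors is split on $j$. For $d<D_0$, apply (13) to the partition formed by

- the open nodes at depth $d$, and
- the open nodes of smaller depth that are leaves or are split on $j$.

Each leaf contributes at most $n_0/n$. The nodes of smaller depth that are split on $j$ contribute at most $J$ in total. Writing $\mathcal O_d$ for the open internal nodes at depth $d$, we get

$$\sum_{B\in\mathcal O_d}G_j(B)\ge\delta/2-J .\tag{14}$$

Whether a node belongs to $\mathcal O_d$ is decided before its candidates are drawn. Draw them with clocks of rates $w_i$. Let $O$ consist of the first $m-1$ features other than $j$ to ring, or all of them if fewer have positive weight. Then $O\subset K$, and $j\in K$ implies $K=O\cup\{j\}$.

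Given the order of the other clocks, their successive waiting times are independent exponentials with rates at most $1-w_j$. So, conditionally on this order, $j\in K$ with probability at least

$$q=1-(1-w_j)^m\ge\tfrac12\min(1,mw_j).$$

Let $W(B)$ be the gain of the split actually made in $B$. Conditionally on the tree above $B$, the expected gain credited to $j$ at $B$ is at least

$$q\,E\Big(G_j(B)-\max_{i\in O}G_i(B)\Big)_+\ge q\,\big(G_j(B)-EW(B)\big),$$

where an empty maximum is zero. Sum over $\mathcal O_0,\dots,\mathcal O_{D_0-1}$. By (14) and $\sum_BW(B)\le1$,

$$EJ\ge q\big(D_0(\delta/2-EJ)-1\big),\qquad\text{so}\qquad EJ\ge\frac q{1+D_0}\ge\frac{\delta q}6 .$$

Removing the conditioning on a good bootstrap sample gives $EJ\ge(\delta/24)\min(1,mw_j)$, for every weight vector $w$. The importances sum to at most one, so $w^{t+1}_j\ge I_j$. The Chernoff bound now yields

$$w^{t+1}_j\ge\frac\delta{48}\min(1,mw^t_j),\tag{15}$$

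except with conditional probability $\exp(-M\delta\min(1,mw^t_j)/192)$.

As $m\ge96/\delta$, iterating (15) gives the stated bound and keeps $w^t_j\ge1/p$. Each failure probability is therefore at most $\exp(-\delta\log^2p/192)$. By Bessel's inequality, at most $1/\delta$ features are $\delta$-visible. A union bound over these features and over $t\le p$ completes the proof. ∎
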